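# Measures of weak non-compactness in C\*-algebras: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the C\*-algebras in which De Blasi's measure of weak non-compactness is equivalent to the measure defined by distances in the bidual. Equivalence holds if and only if the algebra contains no isomorphic copy of $C([0,\omega^\omega])$ or of $\ell^2(\omega_1)$. In particular it fails in $C[0,1]$ and $\ell^\infty$, which answers the question whether it can fail in a classical Banach space. For every compact space $K$, the best constant in $C(K)$ is $2\sup\{n<\infty:K^{(n)}\ne\emptyset\}$. In the algebra of compact operators on a Hilbert space $H$, the measures are equal if $H$ is separable and inequivalent otherwise.

## 1. Introduction

For a nonempty bounded subset $S$ of a Banach space $X$, put
$$\omega_X(S)=\inf\{r>0:\ S\subset W+rB_X\text{ for some weakly compact }W\subset X\},$$
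$$\operatorname{wk}_X(S)=\sup\{\operatorname{dist}(y,X):\ y\in\overline S^{\,w^*}\subset X^{**}\}.$$
The first quantity is De Blasi's measure [8]. The second is equivalent to the measures arising from the Eberlein–Šmulyan theorem and from Grothendieck's double limit criterion [2]. Always $\operatorname{wk}_X\le\omega_X$. Let $\kappa(X)$ be the least constant $C\ge0$ with $\omega_X\le C\operatorname{wk}_X$, and put $\kappa(X)=\infty$ if there is none.

### Previous results

A construction of Astala and Tylli [3] gives a space with $\kappa(X)=\infty$, as noted by Angosto and Cascales [2]. It is a sum of specially renormed sequence spaces. On the other hand, the two measures are equal

- in $L^1(\mu)$ and $c_0(\Gamma)$ (Kačena, Kalenda and Spurný [12]);
- in spaces of nuclear operators between reflexive $\ell^p$-spaces (Hamhalter and Kalenda [10]);
- in preduals of von Neumann algebras and JBW\*-triples (Hamhalter, Kalenda, Peralta and Pfitzner [11]).

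The problem motivating [10] and [11] is whether equivalence can fail in any classical space [10, Problem 1]. It was posed specifically for $C(K)$ in [12, Question 11.1], [10, Problem 2] and [11, Question 12.4]; for the compact operators $\mathcal K(H)$ in [10, Problem 3] and [11, Question 12.5]; for JBW\*-triples in [11, Question 12.3]; and for arbitrary C\*-algebras in [10, Problem 4]. We solve all these problems.

### New results

A nonzero projection $p$ in a C\*-algebra $A$ is *minimal* if $pAp=\mathbb Cp$. The minimal projections generate a C\*-subalgebra which is an ideal and is isomorphic to an algebra of compact operators [9, Theorem 1.2]. Put $J_0=0$, and let $J_{k+1}/J_k$ be this ideal of $A/J_k$. The *height* $h(A)$ is the least integer $h$ with $J_h=A$, or $\infty$ if there is none. For $A=C(K)$, the ideal $J_k$ consists of the functions vanishing on the Cantor–Bendixson derivative $K^{(k)}$.

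**Theorem A.** *For a nonzero C\*-algebra $A$ of height $h$, the following are equivalent.*

1. *$\kappa(A)<\infty$.*
2. *No closed subspace of $A$ is isomorphic to $C([0,\omega^\omega])$ or to $\ell^2(\omega_1)$.*
3. *$h<\infty$, and no C\*-subalgebra of $A$ is isomorphic to $\mathcal K(\ell^2(\omega_1))$.*

*In this case $2(h-1)\le\kappa(A)\le4h$. If moreover $A$ is unital and all its irreducible representations act on separable spaces, then $\kappa(A)=2(h-1)$.*

**Theorem B.**

(a) *$\kappa(X)=\infty$ for every Banach space containing an isomorphic copy of $C([0,\omega^\omega])$, for example $C[0,1]$, $\ell^\infty$, $L^\infty[0,1]$ and $B(\ell^2)$.*

(b) *For every nonempty compact Hausdorff space $K$, with real or complex scalars,*
$$\kappa(C(K))=2\sup\{n<\infty:\ K^{(n)}\neq\emptyset\}.$$

(c) *In $\mathcal K(H)$ the two measures are equal if $H$ is separable, and inequivalent otherwise.*

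(d) *They are equal in a C\*-algebra if and only if it is a $c_0$-sum of algebras $\mathcal K(H_d)$ with every $H_d$ separable.*

(e) *They are equivalent in a JBW\*-triple if and only if it is reflexive. In particular, they are equivalent in a von Neumann algebra if and only if it is finite-dimensional.*

Sections 2 and 3 establish the two obstructions. The first uses the interlacing of iterated limits, a device from the work of Raynaud [14] and Kalton [13] on nonlinear embeddings. Sections 4–6 show that there is no other obstruction. Here the main difficulty is that weakly compact sets need not lift from quotients. We lift the relevant ones by a transfinite decomposition in the spirit of Amir and Lindenstrauss [1].

### Conventions

We write $\mathbb N=\{1,2,\dots\}$. Limits of families $(x_i)$ are taken along ultrafilters. Thus $\overline S^{\,w^*}$ is the set of weak\* limits of families in $S$. Ideals are closed and two-sided. A representation of $A$ and its normal extension to $A^{**}$ are denoted by the same letter. For $x\in B(H)$, put $\|x\|_e=\operatorname{dist}(x,\mathcal K(H))$.

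We use three elementary facts.

- **(E1)** A bounded operator $T:X\to Y$ satisfies $\operatorname{wk}_Y(TS)\le\|T\|\operatorname{wk}_X(S)$ and $\omega_Y(TS)\le\|T\|\omega_X(S)$.
- **(E2)** If $W$ is relatively weakly compact, then $\operatorname{wk}_X(S+W)\le\operatorname{wk}_X(S)$.
- **(E3)** If a bounded family in a $c_0$-sum converges weakly in each coordinate, and the coordinatewise limit belongs to the sum, then the family converges weakly.

## 2. The first obstruction: height

For $n\ge1$ let $K_n=\{s\subset\mathbb N:|s|\le n\}\subset\{0,1\}^{\mathbb N}$. This countable compact space has $K_n^{(n)}=\{\emptyset\}$, so it is homeomorphic to $[0,\omega^n]$. Hence $C(K_n)$ embeds isometrically in $C([0,\omega^\omega])$.

**Proposition 2.1.** *If a linear map $T:C(K_n)\to X$ satisfies $\|f\|\le\|Tf\|\le C\|f\|$, then $\kappa(X)\ge2n/C$.*

*Proof.* Put $\sigma_i=1$ for $i\le n$ and $\sigma_i=-1$ for $n<i\le2n$. For integers $0=m_0<m_1<\dots<m_{2n}$ define
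$$f_{\mathbf m}(s)=\sum_{i=1}^{2n}\sigma_i\,\mathbf 1\big[s\cap(m_{i-1},m_i]\ne\emptyset\big],\qquad s\in K_n.$$
These functions are continuous and form a bounded set $S$.

The bidual of $C(K_n)$ is $\ell^\infty(K_n)$, where bounded weak\* convergence is pointwise convergence. Along an ultrafilter, each $m_i$ is either eventually constant or tends to infinity. If all are eventually constant, the limit of $f_{\mathbf m}$ belongs to $S$. Otherwise let $j$ be least with $m_j\to\infty$. The limit is then
$$s\mapsto\sum_{i<j}\sigma_i\mathbf 1\big[s\cap(m_{i-1},m_i]\ne\emptyset\big]+\sigma_j\mathbf 1\big[s\cap(m_{j-1},\infty)\ne\emptyset\big].$$
Replacing the last indicator by $1/2$ gives a continuous function. Thus $\operatorname{wk}_{C(K_n)}(S)\le1/2$ and $\operatorname{wk}_X(TS)\le C/2$.

Suppose that $\|Tf_{\mathbf m}-w_{\mathbf m}\|\le r$, where all $w_{\mathbf m}$ lie in a weakly compact set $W\subset X$. For $s=\{s_1<\dots<s_n\}$ choose $\phi_s\in B_{X^*}$ with $\phi_s(Tf)=f(s)$ for all $f$. Along a fixed free ultrafilter on $\mathbb N$, form the iterated weak and weak\* limits
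$$w=\lim_{m_1}\cdots\lim_{m_{2n}}w_{\mathbf m}\in W,\qquad \phi=\lim_{s_1}\cdots\lim_{s_n}\phi_s\in X^*.$$
The pairing on $(W,\text{weak})\times(B_{X^*},\text{weak}^*)$ is separately continuous. Hence every iterated limit of $\phi_s(w_{\mathbf m})$ obtained by shuffling these two ordered lists of variables equals $\phi(w)$.

In such a limit, each variable may be taken larger than all those to its left. The two shuffles
$$s_1,m_1,\dots,s_n,m_n,m_{n+1},\dots,m_{2n}\qquad\text{and}\qquad m_1,\dots,m_n,s_1,m_{n+1},\dots,s_n,m_{2n}$$
give $f_{\mathbf m}(s)=n$ and $f_{\mathbf m}(s)=-n$, respectively. Therefore $|\phi(w)-n|\le r$ and $|\phi(w)+n|\le r$, so $r\ge n$. Thus $\omega_X(TS)\ge n$. ∎

**Proposition 2.2.** *If $h(A)>n\ge1$, then $A$ contains $C(K_n)$ isometrically. If $h(A)=\infty$, then $A$ contains an isomorphic copy of $C([0,\omega^\omega])$.*

*Proof.* Suppose first that a self-adjoint $a\in A$ has uncountable spectrum. Choose a Cantor set $\Delta\subset\operatorname{sp}(a)\setminus\{0\}$. Extend functions from $\Delta$ by linear interpolation, with value $0$ at $0$, and apply them to $a$. This embeds $C(\Delta)$ isometrically in $A$. Since $\Delta$ maps onto every compact metric space, both assertions follow.

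We may therefore assume that all self-adjoint elements have countable spectrum. By functional calculus, every C\*-subalgebra is then the closed span of its projections. We claim:

$(*)$ Every projection $p\notin J_{k+1}$ is a sum of two projections outside $J_k$.

Indeed, the image $\dot p$ in $A/J_k$ is neither zero nor minimal. So some projection $p'\in pAp$ has image different from $0$ and $\dot p$, and $p=p'+(p-p')$.

One of the two summands again lies outside $J_{k+1}$. Repeating the splitting, we find infinitely many orthogonal subprojections of $p$ outside $J_k$.

If $h(A)>n$, start with a projection $p_\emptyset\notin J_n$. Recursively choose projections $p_s\notin J_{n-|s|}$, $s\in K_n$, such that for $|s|<n$ the projections $p_{s\cup\{t\}}$, $t>\max s$, are orthogonal subprojections of $p_s$. Write $s\preceq t$ if $s$ is an initial segment of $t$, and let $[s]=\{t\in K_n:s\preceq t\}$, a clopen set. No $p_s$ is exhausted by finitely many of its successors. Hence, for finitely supported scalars,
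$$\Big\|\sum a_sp_s\Big\|=\sup_{t\in K_n}\Big|\sum_{s\preceq t}a_s\Big|=\Big\|\sum a_s\mathbf 1_{[s]}\Big\|.$$
By the Stone–Weierstrass theorem, this embeds $C(K_n)$ isometrically in $p_\emptyset Ap_\emptyset$.

If $h(A)=\infty$, there are pairwise orthogonal projections $q_n\notin J_n$. To see this, suppose first that some projection lies outside every $J_k$. Split it repeatedly by $(*)$; at each step one summand again lies outside every $J_k$, and we take the other as $q_n$. If there is no such projection, then $q=q_1+\dots+q_{n-1}\in J_k$ for some $k\ge n$. The algebra $(1-q)A(1-q)$ maps onto $A/J_k\neq0$, so it contains a projection $q_n\notin J_k$.

Thus $A$ contains $(\bigoplus_nC(K_n))_{c_0}=C_0([0,\omega^\omega))$, which is isomorphic to $C([0,\omega^\omega])$ by [5]. ∎

## 3. The second obstruction: nonseparability

**Proposition 3.1.** *If $A$ contains $\mathcal K(\ell^2(\omega_1))$ as a C\*-subalgebra, then $\kappa(A)=\infty$.*

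*Proof.* Let $H$ have an orthonormal basis consisting of vectors $e_n$ and $e_{n,\alpha}$, where $n\in\mathbb N$ and $\alpha<\omega_1$. By Arveson's extension theorem, the inclusion $\mathcal K(H)\to B(H)$ extends to a contraction $A\to B(H)$. By (E1) it suffices to find, for each $R\in\mathbb N$, a bounded set $S\subset\mathcal K(H)$ with
$$\operatorname{wk}_{\mathcal K(H)}(S)\le1,\qquad\omega_{B(H)}(S)\ge\sqrt R/2.$$

Fix injections $g_\beta:\beta\to\mathbb N$ for $\beta<\omega_1$. Call $s\subset\omega_1$ *$N$-separated* if $g_\beta(\alpha)>N$ whenever $\alpha<\beta$ belong to $s$. A set on which all these values are at most $N$ has at most $N+1$ elements. By Ramsey's theorem, every infinite subset of $\omega_1$ therefore contains an infinite $N$-separated set.

For $N\in\mathbb N$ and an $N$-separated set $s$ of size $R$, define
$$x_{N,s}e_n=\sum_{\alpha\in s}e_{n,\alpha}\qquad(n\le N),$$
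and let $x_{N,s}$ vanish on all other basis vectors. These operators have finite rank and norm $\sqrt R$. Let $S$ be the set of all of them.

Consider a weak\* limit of such operators in $B(H)=\mathcal K(H)^{**}$. If $N$ is eventually constant, the limit has finite rank. If $N\to\infty$, at most one ordinal $\alpha$ eventually belongs to $s$. The limit is then zero or the partial isometry $e_n\mapsto e_{n,\alpha}$. Hence $\operatorname{wk}_{\mathcal K(H)}(S)\le1$.

Now suppose $S\subset W+rB_{B(H)}$ with $W$ weakly compact. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define functionals on $B(H)$ by
$$\psi_{\alpha,n}(w)=\langle we_n,e_{n,\alpha}\rangle,\qquad\psi_{\alpha,\infty}(w)=\lim_{n,\mathcal U}\psi_{\alpha,n}(w).$$
Write $\psi_\alpha=(\psi_{\alpha,n})_{n\le\infty}$. The set $W_\alpha=\psi_\alpha(W)$ is compact in the product space $\mathbb C^{\mathbb N\cup\{\infty\}}$. It is contained in the linear subspace
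$$Z=\{z\text{ bounded}:\ z_\infty=\lim_{n,\mathcal U}z_n\}.$$
The nonempty compact subsets of the product space form a separable space in the Hausdorff metric. As there are uncountably many indices, we can find distinct $\alpha_0,\alpha_1,\dots$ with $W_{\alpha_j}\to W_{\alpha_0}$. Then $F=\bigcup_{j\ge0}W_{\alpha_j}$ is a compact subset of $Z$, and so is the $R$-fold sum $F+\dots+F$.

For each $N$ choose an $N$-separated set $s_N\subset\{\alpha_j:j\ge0\}$ of size $R$, and $w_N\in W$ with $\|w_N-x_{N,s_N}\|\le r$. Put
$$z^N=\sum_{\alpha\in s_N}\psi_\alpha(w_N)\in F+\dots+F.$$
The Cauchy–Schwarz inequality gives
$$|z^N_n-R|\le r\sqrt R\quad(n\le N),\qquad|z_n^N|\le r\sqrt R\quad(N<n\le\infty).$$
A cluster point $z$ of $(z^N)$ belongs to $Z$. It satisfies $|z_n-R|\le r\sqrt R$ for all finite $n$, and $|z_\infty|\le r\sqrt R$. Hence $R\le2r\sqrt R$. ∎

## 4. A stopping time for operators

In $c_0(\Gamma)$ one obtains weakly compact approximants by deleting small coordinates. Spectral truncation behaves badly under weak operator limits, so we delete small diagonal blocks instead.

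**Lemma 4.1.** *Let $H$ be separable, $r>0$, and $\mathcal D=\{x\in B(H):\|x\|_e<r\}$. There is a map $\theta:\mathcal D\to\mathcal K(H)$ with the following properties.*

(a) *$\|x-\theta(x)\|\le r$, and $\theta(x)=0$ if $\|x\|\le r$.*

(b) *If a bounded family $(x_i)$ in $\mathcal D$ converges weak\* to $y\in\mathcal D$, then $\theta(x_i)$ converges weakly in $\mathcal K(H)$. The limit is zero if $\|y\|<r$.*

*Proof.* Fix a finite or infinite orthonormal basis $e_1,e_2,\dots$. For an interval $I$, let $x[I]=P_IxP_I$, where $P_I$ projects onto the span of the basis vectors with indices in $I$.

Put $n_0(x)=0$. Let $n_{j+1}(x)$ be the least integer $n>n_j(x)$ with $\|x[(n_j(x),n]]\|>r$, and let it be $\infty$ if there is none. Since $\|x[(N,\infty)]\|<r$ for large $N$, there is a last finite term $n_l(x)$. Using open intervals, define
$$\theta(x)=x-\sum_{j=0}^l x[(n_j(x),n_{j+1}(x))].$$
The sum is block diagonal with blocks of norm at most $r$. Also $\theta(x)[(n_l(x),\infty)]=0$, so $\theta(x)$ has finite rank. If $\|x\|\le r$, then $l=0$ and $\theta(x)=0$. This proves (a).

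For (b), let $\nu_j=\lim_in_j(x_i)\in\{0,1,\dots,\infty\}$. If $\nu_{j+1}<\infty$, then $\|y[(\nu_j,\nu_{j+1}]]\|\ge r$, because finite compressions converge in norm. Since $y\in\mathcal D$, there is a last finite term $\nu_l$, and $l=0$ if $\|y\|<r$.

For fixed $a,b>\nu_l$, the $(a,b)$ entry of $\theta(x_i)$ is eventually zero. So the weak\* limit $z$ of the bounded family $\theta(x_i)$ satisfies $z[(\nu_l,\infty)]=0$. Thus $z$ has finite rank, and $z=0$ if $l=0$. ∎

**Corollary 4.2.** *If $A=(\bigoplus_d\mathcal K(H_d))_{c_0}$ with every $H_d$ separable, then $\omega_A=\operatorname{wk}_A$.*

*Proof.* Let $r>\operatorname{wk}_A(S)$, and let $\theta_d$ be given by Lemma 4.1 for $H_d$ and $r$. Put $\Phi(x)=(\theta_d(x_d))_d\in A$, so that $\|x-\Phi(x)\|\le r$. Each $y\in\overline S^{\,w^*}\subset\prod_dB(H_d)$ satisfies $\|y_d\|_e<r$ for all $d$, and $\|y_d\|<r$ for all but finitely many $d$. By Lemma 4.1(b) and (E3), $\Phi(S)$ is relatively weakly compact. ∎

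## 5. Algebras with a finite series

A *series of length $h$* in $A$ is a chain of ideals $0=I_0\subset\dots\subset I_h=A$ whose successive quotients, possibly zero, have the form
$$I_{k+1}/I_k=\Big(\bigoplus_{d\in D_k}\mathcal K(H_d)\Big)_{c_0}.$$
Every C\*-algebra of compact operators has this form. So $(J_k)$ is a series when $h(A)<\infty$. Also, if $(I_k)$ is a series in $A$, then $(U\cap I_k)$ is a series in every C\*-subalgebra $U$.

Fix a series. Let $D$ be the disjoint union of the $D_k$, and put $\|a\|_k=\operatorname{dist}(a,I_k)$. For $d\in D_k$, the coordinate representation extends to an irreducible representation $\pi_d:A\to B(H_d)$ vanishing on $I_k$. The natural homomorphism $A/I_k\to A/I_{k+1}\oplus\prod_{d\in D_k}B(H_d)$ is injective, so
$$\|a\|_k=\max\Big\{\|a\|_{k+1},\ \sup_{d\in D_k}\|\pi_d(a)\|\Big\}.\tag{1}$$
Approximating $a$ by an element of $I_{k+1}$ also gives
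$$\|a\|_{k+1}<t\ \Longrightarrow\ \begin{cases}\|\pi_d(a)\|_e<t&\text{for all }d\in D_k,\\ \|\pi_d(a)\|<t&\text{for all but finitely many }d\in D_k.\end{cases}\tag{2}$$
In particular, the set
$$\operatorname{supp}(a)=\bigcup_{k<h}\{d\in D_k:\|\pi_d(a)\|>\|a\|_{k+1}\}$$
is countable.

Call $A$ *separably dominated* if for every irreducible representation $\pi$ there is a representation $\rho$ on a separable Hilbert space with $\|\pi(a)\|\le\|\rho(a)\|$ for all $a$. Every irreducible representation of a C\*-subalgebra is a subrepresentation of the restriction of an irreducible representation of $A$. Hence separable domination passes to C\*-subalgebras.

**Lemma 5.1.** *An algebra satisfying condition 3 of Theorem A is separably dominated.*

*Proof.* Use the series $(J_k)$. Every irreducible representation is equivalent to some $\pi_d$. For $d\in D_0$ we have $\mathcal K(H_d)\subset A$, so $H_d$ is separable. By induction, it suffices to dominate each $\pi_d$ with $d\in D_k$, $k\ge1$, by a countable sum of representations indexed in $D_{k-1}$.

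Put $B=A/J_{k-1}$ and $J=J_k/J_{k-1}$. Take a rank-one projection $e\in\mathcal K(H_d)\subset B/J$, and let $\phi$ be the corresponding vector state of $\pi_d$. A self-adjoint lift $b$ of $e$ satisfies $b^2-b\in J$, so it has countable spectrum. By functional calculus, $e$ lifts to a projection $p\in B$. We have $pap-\phi(a)p\in J$ for all $a\in B$.

The algebra $pBp=\mathbb Cp+pJp$ is infinite-dimensional. Otherwise $p$ would be a sum of minimal projections and would lie in $J$. Thus there are unit vectors $\xi_j\in\pi_{d_j}(p)H_{d_j}$, with $d_j\in D_{k-1}$, forming an infinite orthonormal sequence in $\bigoplus_{d'\in D_{k-1}}H_{d'}$. Since $J$ acts compactly on this sum,
$$\langle\pi_{d_j}(a)\xi_j,\xi_j\rangle\longrightarrow\phi(a)\qquad(a\in B).$$
So $\phi$, and hence $\pi_d$, vanishes on the ideal $\bigcap_j\ker\pi_{d_j}$. Therefore $\bigoplus_j\pi_{d_j}$ dominates $\pi_d$. ∎

For the rest of this section, $A$ is separably dominated and has a series of length $h$. For each $d\in D$ fix a representation $\rho_d$ on a separable space dominating $\pi_d$.

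For $M\subset A\sqcup D$, put $\rho_M=\bigoplus_{d\in M\cap D}\rho_d$. Call $M$ *saturated* if $M\cap A$ is a $*$-subalgebra over $\mathbb Q+i\mathbb Q$ and $\operatorname{supp}(a)\subset M$ for every $a\in M\cap A$. Then $A_M=\overline{M\cap A}$ is a C\*-subalgebra, and by continuity
$$\|\pi_d(a)\|\le\|a\|_{k+1}\qquad(a\in A_M,\ d\in D_k\setminus M).\tag{3}$$
Every countable set is contained in a countable saturated set.

**Lemma 5.2.** *If $M_1\subset\dots\subset M_{n+1}$ are saturated and $b_j\in A_{M_{j+1}}\cap\ker\rho_{M_j}$, then*
$$\|b_1+\dots+b_n\|\le h\max_j\|b_j\|.$$

*Proof.* Assume $\|b_j\|\le1$, and put $s_l=b_1+\dots+b_l$ and $s_0=0$. We prove $\|s_l\|_k\le h-k$ for all $l$ by downward induction on $k$. The case $k=h$ is trivial.

Let $d\in D_k$ and $l\ge1$. If $d\in M_1$, then $\pi_d(s_l)=0$. Otherwise let $j\le l$ be largest with $d\notin M_j$. Then $\pi_d(b_i)=0$ for $j<i\le l$, and $s_{j-1}\in A_{M_j}$. By (3),
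$$\|\pi_d(s_l)\|\le\|s_{j-1}\|_{k+1}+1\le h-k.$$
Now apply (1). ∎

**Corollary 5.3.** *Every reflexive subspace $Y$ of $A$ is separable.*

*Proof.* Suppose not. Then no countable set of functionals separates the points of $Y$. For countable $M$, the representation $\rho_M$ acts on a separable space, so $Y\cap\ker\rho_M\neq0$. We can thus choose increasing countable saturated sets $M_j$ and unit vectors $b_j\in Y\cap M_{j+1}\cap\ker\rho_{M_j}$. By Lemma 5.2, all sums $\sum_{j\le n}\pm b_j$ have norm at most $h$. So $\sum b_j$ is weakly unconditionally Cauchy but not convergent, which is impossible in a reflexive space. ∎

## 6. The approximation theorem

Call a map $\Phi$ from a bounded subset of a Banach space into a Banach space *tame* if its range is relatively weakly compact and $\Phi(x_i)\to0$ weakly whenever $x_i\to0$ weakly. Sums and compositions of tame maps are tame. A tame map defined at $0$ vanishes there.

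**Theorem 6.1.** *Let $A$ be separably dominated, with a series $(I_k)_{k\le h}$. Put $\lambda=2$ if all irreducible representations of $A$ act on separable spaces, and $\lambda=4$ otherwise. Let $0\le m\le h$, and let $S\subset A$ be bounded, with*
$$\operatorname{wk}_A(S)<\varepsilon,\qquad\sup_{x\in S}\|x\|_m\le c.$$
*Then there is a tame map $\Phi:S\to I_m$ such that $\|x-\Phi(x)\|\le c+\lambda m\varepsilon$ for all $x\in S$.*

*Proof.* We use induction on $m$, simultaneously for all algebras and series. For $m=0$ take $\Phi=0$.

Assume the theorem for $m$, and suppose that $\|x\|_{m+1}\le c$ on $S$. We may assume $0\in S$. Let $q:A\to A/I_m$ be the quotient map, and put $r=c+2\varepsilon$. We will approximate $q(S)$ in $I_{m+1}/I_m$ and then lift the approximants to $A$.

### Step 1. Convex approximation

We use the following observation twice.

$(\dagger)$ *Let $\rho$ be a representation, $S_0\subset S$ and $x\in S$. If $\rho(x)$ lies in the weak operator closure of $\rho(S_0)$, then $\|\rho(x-x')\|<2\varepsilon$ for some $x'\in\operatorname{conv}S_0$.*

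Indeed, by compactness there is $y\in\overline{S_0}^{\,w^*}$ with $\rho(y)=\rho(x)$. Choose $z\in A$ with $\|y-z\|<\varepsilon$. Then $\|\rho(x-z)\|<\varepsilon$. The Hahn–Banach theorem gives $\operatorname{dist}(z,\operatorname{conv}S_0)\le\|z-y\|<\varepsilon$, and $(\dagger)$ follows.

For each finite $F\subset D$, the representation $\rho_F$ acts on a separable space. Fix a countable set $S_F\subset S$ such that $\rho_F(S_F)$ is weak operator dense in $\rho_F(S)$. Take $S_\emptyset=\{0\}$.

### Step 2. Approximation in one quotient

Let
$$G=\{d\in D_m:\ \|\pi_d(x)\|>r\text{ for some }x\in S\}.$$
For $d\in G$ fix $x_d\in S$ and a unit vector $\xi_d\in H_d$ with
$$\|\pi_d(x_d)\xi_d\|>r.\tag{4}$$
We claim that there is a closed separable subspace $E_d\subset H_d$ containing $\xi_d$ whose projection $P_d$ satisfies, for all $x\in S$,
$$\|P_d^\perp\pi_d(x)P_d^\perp\|\le r,\qquad\|P_d\pi_d(x)P_d^\perp+P_d^\perp\pi_d(x)P_d\|\le(\lambda-2)\varepsilon.\tag{5}$$

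If $\lambda=2$, take $E_d=H_d$. Otherwise note that the countably many operators $\pi_d(x')$, $x'\in S_{\{d\}}$, have essential norm at most $c$. Approximate each of them within $c+1/j$ by a compact operator, for every $j\in\mathbb N$. Choose a separable $E_d$ which reduces all these $\pi_d(x')$, and which contains $\xi_d$ and the ranges of all these compact operators. For $x'\in\operatorname{conv}S_{\{d\}}$, the operator $\pi_d(x')$ then commutes with $P_d$, and $\|P_d^\perp\pi_d(x')P_d^\perp\|\le c$. By $(\dagger)$ applied to $\rho_d$, each $\pi_d(x)$ with $x\in S$ is within $2\varepsilon$ of such an operator. This proves (5).

Let $\theta_d$ be given by Lemma 4.1 for $E_d$ and $r$. For $x\in S$ define
$$v(x)=\big(\theta_d(P_d\pi_d(x)|_{E_d})\big)_{d\in G}\in\Big(\bigoplus_{d\in G}\mathcal K(E_d)\Big)_{c_0}\subset I_{m+1}/I_m.$$
By (2), this is well defined and has finitely many nonzero coordinates. By (1), (5) and the definition of $G$,
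$$\|q(x)-v(x)\|\le r+(\lambda-2)\varepsilon=c+\lambda\varepsilon.\tag{6}$$

Suppose that $x_i\in S$ and $x_i\to y$ weak\*. Choose $z\in A$ with $\|y-z\|<\varepsilon$. The image of $y$ in $(A/I_{m+1})^{**}$ has norm at most $c$, so $\|z\|_{m+1}<c+\varepsilon$. By (2), we have $\|\pi_d(y)\|_e<r$ for all $d\in D_m$, and $\|\pi_d(y)\|<r$ for all but finitely many. Lemma 4.1 and (E3) show that $v(x_i)$ converges weakly to an element with finitely many nonzero coordinates. This limit is zero if $y=0$.

Thus $v$ is tame. The weak closure $V$ of $v(S)$ is weakly compact, and **every element of $V$ has finitely many nonzero coordinates**. Put $R=\sup_{w\in V}\|w\|$. For $G'\subset G$, let $V|_{G'}$ be the image of $V$ under the coordinate projection.

### Step 3. Lifting

Call a saturated set $M$ *good* if $S_F\subset M$ for every finite $F\subset M\cap D$, and $x_d\in M$ for every $d\in M\cap G$. Both $\{0\}$ and $A\sqcup D$ are good. Since $S$ is bounded, $\rho_M(S\cap M)$ is weak operator dense in $\rho_M(S)$ whenever $M$ is good.

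**Claim.** *Let $M$ be good, let $G'\subset G\cap M$, and let $U$ be an ideal of $A_M$ with $\mathcal K(E_d)\subset q(U)$ for all $d\in G'$. Then there is a tame map $L:V|_{G'}\to U$ with $q(L(w))=w$ and $\|L(w)\|\le R+1$ for all $w$.*

We prove the claim by induction on the cardinality of $M$.

If $M$ is countable, then $(\bigoplus_{d\in G'}\mathcal K(E_d))_{c_0}$ is a separable nuclear C\*-subalgebra of $q(U)$. The Choi–Effros theorem [6] states that a completely positive contraction from a separable nuclear C\*-algebra into a quotient C\*-algebra has a completely positive contractive lift. Apply it to the inclusion into $q(U)$, and restrict the lift to $V|_{G'}$.

Now let $\mu=|M|$ be uncountable. For each $d\in G'$, choose countably many elements of $U$ whose images form a dense subset of $\mathcal K(E_d)$. Choose a countable set $C_d\subset M\cap A$ whose closure contains these elements. Enumerate $M=\{z_\beta:\beta<\mu\}$. Let $M_\alpha$ be the smallest good set which contains $\{z_\beta:\beta<\alpha\}$ and which contains $C_d$ whenever it contains $d\in G'$.

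Each closure requirement adjoins a countable set on account of finitely many elements. Hence $(M_\alpha)_{\alpha<\mu}$ is a continuous increasing chain with union $M$, with $M_0=\{0\}$ and $|M_\alpha|<\mu$. Write $A_\alpha=A_{M_\alpha}$. Images of C\*-algebras under homomorphisms are closed, so
$$\mathcal K(E_d)\subset q(U\cap A_\alpha)\qquad(d\in G'\cap M_\alpha).\tag{7}$$
Put
$$G_\alpha=G'\cap(M_{\alpha+1}\setminus M_\alpha),\qquad U_\alpha=U\cap A_{\alpha+1}\cap\ker\rho_{M_\alpha}.$$
The sets $G_\alpha$ partition $G'$, and $U_\alpha$ is an ideal of $A_{\alpha+1}$. The key point is that
$$\mathcal K(E_d)\subset q(U_\alpha)\qquad(d\in G_\alpha).\tag{8}$$

To prove (8), fix $d\in G_\alpha$. By $(\dagger)$ there is $x'\in\operatorname{conv}(S\cap M_\alpha)$ such that $b=x_d-x'\in A_{\alpha+1}$ satisfies $\|\rho_{M_\alpha}(b)\|<2\varepsilon$. Since $d\notin M_\alpha$, (3) gives $\|\pi_d(x')\|\le\|x'\|_{m+1}\le c$. By (4), $\|\pi_d(b)\xi_d\|>2\varepsilon$. Consequently
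$$u=(b^*b-4\varepsilon^2)_+\in A_{\alpha+1}\cap\ker\rho_{M_\alpha},\qquad t:=\langle\pi_d(u)\xi_d,\xi_d\rangle>0.$$
Given $\eta,\zeta\in E_d$, use (7) to find $a_1,a_2\in U\cap A_{\alpha+1}$ whose images under $q$ are the rank-one operators $|\eta\rangle\langle\xi_d|$ and $|\xi_d\rangle\langle\zeta|$. Then $a_1ua_2\in U_\alpha$ and $q(a_1ua_2)=t\,|\eta\rangle\langle\zeta|$. Since $q(U_\alpha)$ is a closed subspace, (8) follows.

The claim for the smaller sets $M_{\alpha+1}$ now gives tame lifts $L_\alpha:V|_{G_\alpha}\to U_\alpha$ bounded by $R+1$. Consider the map
$$V|_{G'}\ni w\longmapsto\big(L_\alpha(w|_{G_\alpha})\big)_{\alpha<\mu}\in\Big(\bigoplus_{\alpha<\mu}U_\alpha\Big)_{c_0}.$$
Its values have finitely many nonzero coordinates. Any family $(w_i)$ in $V|_{G'}$ has a weak limit $w\in V|_{G'}$. Each coordinate $L_\alpha(w_i|_{G_\alpha})$ converges weakly, and its limit is zero whenever $w|_{G_\alpha}=0$. This is the case for all but finitely many $\alpha$. By (E3), the displayed map is tame.

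By Lemma 5.2, summation defines a bounded linear operator $(\bigoplus_\alpha U_\alpha)_{c_0}\to U$. Hence
$$L'(w)=\sum_{\alpha<\mu}L_\alpha(w|_{G_\alpha})$$
is a tame map into $U$ with $q(L'(w))=w$.

It remains to restore the bound $R+1$. The range of $L'$ is relatively weakly compact in $U$, and
$$\operatorname{dist}(L'(w),U\cap I_m)=\|w\|\le R.$$
Apply the theorem for $m$ to this range, in the algebra $U$ with series $(U\cap I_k)$. Take $R$ in place of $c$, and a sufficiently small positive number in place of $\varepsilon$. We obtain a tame map $\Theta$ into $U\cap I_m$ with $\|L'(w)-\Theta(L'(w))\|\le R+1$. Then $L=L'-\Theta\circ L'$ proves the claim.

### Step 4. Conclusion

Apply the claim with $M=A\sqcup D$, $G'=G$ and $U=A$. The map $\Psi=L\circ v:S\to I_{m+1}$ is tame. By (E2) and (6), the set $S'=\{x-\Psi(x):x\in S\}$ satisfies
$$\operatorname{wk}_A(S')<\varepsilon,\qquad\sup_{x'\in S'}\|x'\|_m\le c+\lambda\varepsilon.$$
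The theorem for $m$ gives a tame map $\Phi':S'\to I_m$ with $\|x'-\Phi'(x')\|\le c+\lambda(m+1)\varepsilon$. The map
$$\Phi(x)=\Psi(x)+\Phi'(x-\Psi(x))$$
is tame and proves the theorem for $m+1$. ∎

## 7. Proofs of the main theorems

**Proof of Theorem A.** Propositions 2.1 and 2.2 give $\kappa(A)\ge2(h-1)$, also when $h=\infty$. Together with Proposition 3.1, this proves $1\Rightarrow3$. The implication $2\Rightarrow3$ follows from Proposition 2.2, since a column of $\mathcal K(\ell^2(\omega_1))$ is isometric to $\ell^2(\omega_1)$.

Assume 3. By Lemma 5.1, $A$ is separably dominated. Theorem 6.1 with $m=h$ and $c=0$ gives $\omega_A(S)\le4h\varepsilon$ whenever $\varepsilon>\operatorname{wk}_A(S)$. Thus $\kappa(A)\le4h$, which proves 1. Proposition 2.1 now excludes $C([0,\omega^\omega])$, and Corollary 5.3 excludes $\ell^2(\omega_1)$. This proves 2.

Suppose in addition that $A$ is unital and its irreducible representations act on separable spaces. The quotient $A/J_{h-1}$ is a unital algebra of compact operators, so it is finite-dimensional. Hence there is a bounded finite-rank operator $T$ on $A$ with $x-Tx\in J_{h-1}$ for all $x$.

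Let $\varepsilon>\operatorname{wk}_A(S)$ and $S'=(\mathrm{id}-T)S$. By (E2), $\operatorname{wk}_A(S')<\varepsilon$. Theorem 6.1 with $m=h-1$, $c=0$ and $\lambda=2$ gives a tame map $\Phi$ with
$$S\subset T(S)+\Phi(S')+2(h-1)\varepsilon B_A.$$
Therefore $\kappa(A)\le2(h-1)$. ∎

**Proof of Theorem B.** Part (a) follows from Proposition 2.1.

For complex scalars, (b) is the commutative case of Theorem A. For real scalars, the lower bound holds because the embeddings of $C(K_n)$ in Proposition 2.2 send real functions to self-adjoint elements. The upper bound follows from the complex case by taking real parts of the approximants.

Part (c) is Corollary 4.2 together with Proposition 3.1.

For (d), equality means $\kappa(A)\le1$. By Theorem A this forces $h(A)\le1$, so $A$ is a $c_0$-sum of algebras $\mathcal K(H_d)$, and it forces every $H_d$ to be separable. The converse is Corollary 4.2.

For (e), both measures vanish in a reflexive space. JB\*-triples have Pełczyński's property (V) [7], so a nonreflexive one contains $c_0$. A dual space containing $c_0$ contains $\ell^\infty$ [4], and (a) applies. ∎

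**Remark.** By condition 2, equivalence of the two measures passes to C\*-subalgebras. It does not pass to quotients. Ghasemi and Koszmider [9] construct an algebra $A\subset B(\ell^2)$ of height two with $A/\mathcal K(\ell^2)\cong\mathcal K(\ell^2(\omega_1))$. Theorem A gives $\kappa(A)\le8$, whereas the quotient has $\kappa=\infty$.
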